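\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rational Jost--Pais Determinants]{Rational Jost--Pais Determinants and Self-Adjoint Schr\"odinger Systems with Finitely Many Resonances}
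\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a self-adjoint Schr\"odinger operator on the line with a nonzero, bounded, compactly supported matrix potential can have only finitely many resonances. We determine all finite configurations of eigenvalues and resonances that occur, or equivalently, all rational functions that are Fredholm determinants of the associated Birman--Schwinger kernels.

In particular, there is a real symmetric $2\times2$ potential whose only resonances are $\pm1-i$. Every nonzero Hermitian $N\times N$ potential of compact support with $N-1$ integrable derivatives has infinitely many resonances, but for $N\ge2$ there are potentials with $N-2$ bounded derivatives and exactly $N$ resonances. For these examples the resonance expansion of waves is a finite sum and becomes exact after a finite time.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

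Perturbation determinants turn spectral problems into problems about zeros of analytic functions. Gesztesy, Latushkin, Mitrea, and Zinchenko \cite{GLMZ} developed this principle for factorized perturbations. Their Weinstein--Aronszajn formula identifies eigenvalues with zeros of the determinant of the Birman--Schwinger kernel, and their model application is the formula of Jost and Pais \cite{JP}, which in one dimension equates this determinant with a Wronskian. If the potential has compact support, the determinant continues through the essential spectrum, and the zeros of the continuation are the resonances. This raises two basic questions. Which functions can the determinant be? And does self-adjointness force it to have infinitely many zeros?

The known results for potentials suggest a positive answer to the second question. On the line, every nonzero scalar potential of compact support has resonances of positive linear density, by work of Zworski \cite{Zw} (see also Froese \cite{Fr} and Simon \cite{Si}), and Korotyaev \cite{Ko} characterized the corresponding scattering data. In odd dimensions $d\ge3$, nonzero real potentials in $C_0^\infty$ have infinitely many resonances (Melrose \cite{Me}, S\'a Barreto and Zworski \cite{SBZ}). Smith and Zworski \cite{SZ} reduced the regularity assumption to $L^\infty\cap H^{(d-3)/2}$. Christiansen's potentials without resonances \cite{Ch} are complex-valued. Self-adjoint models with unexpectedly few resonances are known among point interactions and quantum graphs (cf.\ \cite{DP}, \cite{EL}), where the effect is produced by boundary conditions. For matrix potentials on the line, Nedelec \cite{Ne} obtained asymptotics of the counting function under additional hypotheses, and Latushkin and Pogan \cite{LP} studied square wells.

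We prove that for systems the answer is negative, and we describe all exceptions. Our principal result, Theorem \ref{tmain}, states that nonzero numbers $\lambda_1,\dots,\lambda_n$ form the complete list of zeros of the determinant for some Hermitian, integrable, compactly supported $N\times N$ potential if and only if $N\ge n$, the list is symmetric about the imaginary axis, its members in the upper half-plane are purely imaginary, and
\begin{equation}
\sum_{j=1}^n\lambda_j^2=0,\qquad \prod_{j=1}^n|k-\lambda_j|\ge|k|^n,\quad k\in\bbR.
\end{equation}
The potential can then be chosen real symmetric, bounded, and smooth except at one point. To our knowledge, no nonzero self-adjoint bounded potential of compact support with finitely many resonances was known before, in any odd dimension. The construction needs at least two coupled channels and one space dimension. It does not settle the lower bound problem for scalar potentials in higher dimensions described in \cite{CH}.

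The paper is organized as follows. Section \ref{s2} recalls the Jost--Pais formula for systems and derives the necessary conditions. In Section \ref{s3} we distribute the desired determinant equally among $n$ channels. The resulting $n$th root is not entire, but the scalar matrix it defines can be approximated by entire matrix functions with exactly the same determinant. A Wiener--Hopf factorization turns such an approximant into a symmetric reflection coefficient. In Section \ref{s4} we show that the associated scattering coefficients are entire of exponential type, apart from a pole at zero. This makes the potential compactly supported and leads to the characterization in Section \ref{s5}, where we also find the sharp smoothness threshold. Section \ref{s6} contains an application to the wave equation. Appendix \ref{sA} proves the versions of three classical tools that we need: band-limited approximation, factorization, and Marchenko's equation.

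We use the following notation. The open upper and lower half-planes are $\bbC_\pm$. For a matrix $M$, the symbols $M^\top$, $\ol M$, $M^*$, and $\|M\|$ denote its transpose, entrywise conjugate, adjoint, and operator norm, and $M^{-\top}=(M^\top)^{-1}$. A function $F$ is of \emph{real type} if $F(-k)=\ol{F(k)}$ for real $k$. The Schwartz space on $\bbR$ is $\cS$. A \emph{symbol} is a function $c\in C^\infty(\bbR)$ such that $|c^{(j)}(k)|\le C_j(1+|k|)^{\nu-j}$ for some $\nu\in\bbR$ and all $j\ge0$. We write $\cW$ for the algebra of functions
\begin{equation}\label{1.2}
F(k)=\int_\bbR f(t)e^{ikt}\,dt,\qquad \|F\|_{\cW}=\int_\bbR\|f(t)\|\,dt<\infty,
\end{equation}
with real scalar or matrix-valued $f$, and call $f$ the \emph{density} of $F$. The subalgebras $\cW_\pm$ correspond to densities supported in $\pm[0,\infty)$, and $P_+$ is the projection onto $\cW_+$ along $\cW_-$. Finally, $\cA$ consists of those $F\in\cW_+$ whose density lies in the Sobolev space $W^{j,1}((0,\infty))$ for every $j$. Each of these Sobolev spaces is a Banach algebra under convolution, up to an equivalent norm. Hence $\cA$ is an algebra, and $e^F-1\in\cA$ for scalar $F\in\cA$. Elements of $\cA$ are $O(1/|k|)$ in $\ol{\bbC_+}$.

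\section{The Jost--Pais Determinant of a Schr\"odinger System}\label{s2}

Since translations do not change the determinant, we normalize the support of the potential.

\begin{hypothesis}\label{h2.1}
Let $N\in\bbN$ and $\ell>0$. Suppose that $V\in L^1(\bbR;\bbC^{N\times N})$ vanishes outside $[0,\ell]$ and that $V(x)=V(x)^*$ for a.e.\ $x$.
\end{hypothesis}

Let $H_0=-d^2/dx^2$ in $L^2(\bbR;\bbC^N)$, and let $H=H_0+V$ be the form sum. With $v=|V|^{1/2}$ and $u=\sgn(V)v$, the Birman--Schwinger kernel is trace class, and we set
\begin{equation}
D_V(k)=\det\big(I+\ol{u(H_0-k^2)^{-1}v}\big),\quad k\in\bbC_+,
\end{equation}
where, in this formula only, the bar denotes operator closure.

Let $\varphi(\cdot,k)$ be the matrix solution of $-\varphi''+V\varphi=k^2\varphi$ that equals $e^{-ikx}I$ for $x\le0$. For $k\ne0$, the scattering coefficients $a,b$ are defined by
\begin{equation}\label{2.2}
\varphi(x,k)=a(k)e^{-ikx}+b(k)e^{ikx},\quad x\ge\ell.
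\end{equation}
The function $\mu=e^{ikx}\varphi$ satisfies $\mu''-2ik\mu'=V\mu$, that is,
\begin{equation}\label{2.3}
\mu(x,k)=I+\int_0^x\frac{e^{2ik(x-s)}-1}{2ik}V(s)\mu(s,k)\,ds.
\end{equation}
Iteration shows that $\varphi(x,\cdot)$, $ka(k)$, and $kb(k)$ are entire of exponential type, and that $\mu$ and $a$ are $I+O(1/|k|)$ as $k\to\infty$ in $\ol{\bbC_+}$. For real $k\ne0$, constancy of $\varphi^*\varphi'-(\varphi')^*\varphi$ gives
\begin{equation}\label{2.4}
a(k)^*a(k)=I+b(k)^*b(k).
\end{equation}
We quote the matrix version of the Jost--Pais formula.

\begin{lemma}[\cite{CGPST}, \cite{GM}]\label{lJP}
Assume Hypothesis \ref{h2.1}. Then $D_V(k)=\det a(k)$ for $k\in\bbC_+$.
\end{lemma}

Thus $k^ND_V(k)$ extends to an entire function of exponential type. The zeros of $D_V$ in $\bbC_+$ are the points $i\kappa$ for which $-\kappa^2$ is an eigenvalue of $H$, with the same multiplicities (cf.\ \cite[Theorem 5.4]{GLMZ}). The zeros in $\bbC_-$, counted with multiplicity, are the \emph{resonances}; the threshold $k=0$ is not counted. By \eqref{2.4}, $|D_V|\ge1$ on $\bbR\setminus\{0\}$. For $y>0$, cyclicity writes $D_V(iy)$ as the determinant of the identity plus a self-adjoint trace class operator. Hence $D_V(iy)$ is real, and $D_V(-\ol k)=\ol{D_V(k)}$.

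\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1} and $V\in W^{j,1}(\bbR)$ for an integer $j\ge0$. Then
\begin{equation}
|D_V(k)|^2=1+o(k^{-2j-2}),\quad k\to\pm\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_0=I$ and $w_{\nu+1}'=w_\nu''-Vw_\nu$ for $0\le\nu\le j$, with $w_{\nu+1}=0$ on $(-\infty,0]$. Inductively, $w_{\nu+1}'$ belongs to $W^{j-\nu,1}(\bbR)$ and is supported in $[0,\ell]$. The remainder $E=\mu-\sum_{\nu=0}^j(2ik)^{-\nu}w_\nu$ vanishes for $x\le0$ and satisfies
\[
E''-2ikE'=VE-(2ik)^{-j}w_{j+1}'.
\]
Using the kernel in \eqref{2.3} and Gronwall's inequality, one finds $E=O(|k|^{-j-1})$ uniformly in $x$. Since $E'=\mu'$ for $x\ge\ell$, the Riemann--Lebesgue lemma yields
\[
2ik\,b(k)=\int_0^\ell e^{-2iks}\big[VE-(2ik)^{-j}w_{j+1}'\big]\,ds=o(|k|^{-j}).
\]
Now take determinants in \eqref{2.4}.
\end{proof}

\begin{definition}\label{d2.4}
A polynomial $p(k)=\prod_{j=1}^n(k-\lambda_j)$ with $n\ge1$ and $p(0)\ne0$ is \emph{admissible} if:\\
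$(i)$ its zeros, with multiplicities, are invariant under $\lambda\mapsto-\ol\lambda$;\\
$(ii)$ its zeros in $\bbC_+$ are purely imaginary;\\
$(iii)$ $|p(k)|\ge|k|^n$ for all $k\in\bbR$;\\
$(iv)$ $\sum_{j=1}^n\lambda_j^2=0$.
\end{definition}

Whenever $(i)$ holds, we introduce the real even polynomials
\begin{equation}\label{2.6}
q(k)=\prod_{j=1}^n(k^2-\lambda_j^2),\qquad g(k)=q(k)-k^{2n}.
\end{equation}
Then $q=|p|^2$ on $\bbR$, so $g(0)>0$. We define $m=m(p)\in\{1,\dots,n\}$ by
\begin{equation}
\deg g=2(n-m).
\end{equation}
Condition $(iii)$ says that $g\ge0$ on $\bbR$, and $(iv)$ says that $m\ge2$. An admissible polynomial has no real zeros.

\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1} and $V\ne0$. Then exactly one of the following holds:\\
$(i)$ The number of resonances in $|k|\le t$ is $ct+o(t)$ as $t\to\infty$, with $c>0$.\\
$(ii)$ $D_V(k)=p(k)/k^n$ for an admissible polynomial $p$ of degree $n\le N$.\\
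In case $(ii)$, $V\notin W^{m(p)-1,1}(\bbR)$.
\end{theorem}

\begin{proof}
The entire function $k^ND_V(k)$ has exponential type and is polynomially bounded in $\ol{\bbC_+}$. If its type is positive, the Cartwright--Levinson theorem \cite[Lecture 17]{Le} gives $(i)$. If its type is zero, it is a polynomial. Since $D_V\to1$ at infinity in $\bbC_+$, one then has $D_V=p/k^n$, where $p$ is monic of degree $n\le N$ and $p(0)\ne0$.

Suppose $n=0$. Then $b=0$ by \eqref{2.4}. Hence $a$ is unitary on $\bbR\setminus\{0\}$, so it is entire, and $a(k)^{-1}=a(\ol k)^*$. It follows that $a\to I$ in both half-planes, and therefore $a=I$. Thus $\mu=I$ for $x\ge\ell$, and the Volterra equation started at $\ell$ shows that $\mu(x,\cdot)$ is also bounded in $\bbC_-$. Liouville's theorem gives $\mu=I$ and $V=0$, a contradiction.

So $n\ge1$. Conditions $(i)$--$(iii)$ of Definition \ref{d2.4} were observed after Lemma \ref{lJP}. Finally, $|D_V|^2-1=g/k^{2n}$ is asymptotic to a nonzero multiple of $k^{-2m}$. By Lemma \ref{l2.3}, $V\in W^{j,1}(\bbR)$ forces $m\ge j+2$. This proves the last assertion, and for $j=0$ it proves condition $(iv)$.
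\end{proof}

\section{A Reflection Coefficient with a Prescribed Determinant}\label{s3}

We turn to the converse. All matrices in Sections \ref{s3} and \ref{s4} have size $n\times n$.

\begin{hypothesis}\label{h3.1}
Suppose that $p$ is admissible of degree $n$, and let $q,g,m$ be as above. Let $i\kappa_1,\dots,i\kappa_J$, $0\le J\le n$, be the zeros of $p$ in $\bbC_+$, repeated according to multiplicity.
\end{hypothesis}

Our aim is a symmetric matrix function $R$ with $\det(I-RR^*)=k^{2n}/q$ and good continuation properties. On $\bbR$ we define
\begin{equation}\label{3.1}
\rho=q^{1/n},\qquad
\theta=1-\frac{k^2}{\rho}
=\frac{g}{\rho\sum_{j=0}^{n-1}\rho^jk^{2(n-1-j)}}.
\end{equation}
The functions $\rho^{\pm1}$ and $(\theta/g)^{\pm1}$ are positive even symbols. To accommodate the eigenvalues, we set
\begin{equation}
\begin{split}
&Y(k)=\diag(1-ik/\kappa_1,\dots,1-ik/\kappa_J,1,\dots,1),\\
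&Y_-(k)=Y(-k),\qquad X=YY_-,\qquad B=YY_-^{-1}.
\end{split}
\end{equation}
The matrix $Y$ is invertible in $\ol{\bbC_+}$, and $X$ is an even polynomial that is positive definite on $\bbR$. If $J=0$, all four matrices equal $I$.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. There are a polynomial $\gamma$ dividing $g$, with no zeros in $\bbC_+$, and a scalar $F\in\cA$ such that
\begin{equation}\label{3.3}
r(k)=n^{-1/2}\gamma(k)(1-ik)^{-n}e^{F(k)}
\end{equation}
satisfies $|r|^2=\theta$ on $\bbR$, $r(0)=1$, and $r(iy)>0$ for $y>0$. Moreover, $r\in\cA$, and its density is $O(t^{m-1})$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $\gamma$ have the zeros of $g$ in $\bbC_-$ and the real zeros of $g$ with half their multiplicities, and normalize $\gamma(0)=g(0)^{1/2}$. Then $\gamma$ is of real type, $\deg\gamma=n-m$, and $|\gamma|^2=g$ on $\bbR$.

The function $\eta=\ln\big(n(1+k^2)^n\theta/g\big)$ is real, even, and smooth. Near infinity it is a convergent power series in $k^{-2}$ without constant term. Subtracting linear combinations of the functions $(1+k^2)^{-j}$, $j\ge1$, leaves symbols of arbitrarily negative order. Hence $\eta\in\cW$ and $F=P_+\eta\in\cA$. Since $2\Re F=\eta$ on $\bbR$, we get $|r|^2=\theta$. Both $\gamma$ and $e^F$ are positive on $i[0,\infty)$, and $\theta(0)=1$. The last assertion holds because $\gamma(k)(1-ik)^{-n}$ is a rational function in $\cA$ that is $O(|k|^{-m})$.
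\end{proof}

The next lemma is the point at which several channels are essential.

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h3.1}. There are even, symmetric, entire matrix functions $K_L$, $L\ge1$, of exponential type, which are real and positive definite on $\bbR$, such that
\begin{equation}\label{3.4}
\det(K_LX)=q,\qquad
g^{-1}\big(K_L-\rho X^{-1}\big)\underset{L\to\infty}{\longrightarrow}0\ \text{ in }\cS.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $K_0=\diag(q/\det X,1,\dots,1)$ is a polynomial and is positive definite on $\bbR$. The diagonal matrix $Q=(\rho K_0^{-1}X^{-1})^{1/2}$ has determinant one and satisfies $Q^\top K_0Q=\rho X^{-1}$. It is a product of $n-1$ matrices, each acting as $\diag(c,c^{-1})$ in two consecutive coordinates, where $c^{\pm1}$ are positive even symbols. Whitehead's identity reads
\begin{equation}\label{3.5}
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}
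=\begin{pmatrix}1&c\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-c^{-1}&1\end{pmatrix}
\begin{pmatrix}1&c\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
On the right-hand side, replace $c$ and $c^{-1}$ separately by their approximants from Lemma \ref{lA.1}. Each factor still has determinant one. We obtain even entire matrix functions $Q_L$ of exponential type, real on $\bbR$, with $\det Q_L=1$ and $(Q_L-Q)/g\to0$ in $\cS$. Take $K_L=Q_L^\top K_0Q_L$.
\end{proof}

We now write $K=K_L$ and suppress $L$ from the notation. On $\bbR$, define $S$ and $Z$ by
\begin{equation}\label{3.6}
S=X-k^2K^{-1}=\theta X^{1/2}(I+Z)X^{1/2}.
\end{equation}
Explicitly,
\[
Z=k^2\theta^{-1}X^{-1/2}K^{-1}\big(K-\rho X^{-1}\big)\rho^{-1}X^{1/2}.
\]
Every derivative of $K^{-1}=(\det X/q)\adj K$ is polynomially bounded on $\bbR$, uniformly for large $L$. By \eqref{3.1} and \eqref{3.4}, $Z$ is therefore smooth across the zeros of $\theta$, and $Z\to0$ in $\cS$ as $L\to\infty$. It is real, symmetric, and even, and $Z(0)=0$. For large $L$, put
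\begin{equation}\label{3.7}
\Gamma=X^{-1/2}(I+Z)^{-1/2}X^{-1/2},
\quad\text{so that}\quad
\theta\,\Gamma^{-1}X^{-1}\Gamma^{-1}=S.
\end{equation}
The matrix $X^{-1/2}Y$ is a unitary symbol of real type. Hence $Y^*\Gamma Y-I$ is Hermitian, is of real type, and tends to zero in $\cS$. For large $L$, Lemma \ref{lA.2} provides $\Psi_1$ with
\begin{equation}\label{3.8}
\Psi_1^*\Psi_1=Y^*\Gamma Y\ \text{ on }\bbR,\qquad
\Psi_1^{-1}\in I+\cA,\qquad \Psi_1\in I+\cW_+.
\end{equation}
Our reflection coefficient is
\begin{equation}\label{3.9}
R=-r\,\Psi_1^{-\top}B\,\Psi_1^{-1}.
\end{equation}

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1} and let $L$ be large. Then $R=R^\top$ is of real type, $R(0)=-I$, and for $k\in\bbR\setminus\{0\}$ one has $\|R(k)\|<1$ and
\begin{align}
rR^*&=-\Psi_1Y^{-1}SY^{-1}\Psi_1^\top,\label{3.10}\\
(I-RR^*)^{-1}&=k^{-2}\,\Psi_1^{-\top}YKY_-\Psi_1^\top.\label{3.11}
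\end{align}
\end{theorem}

\begin{proof}
Symmetry and real type are clear from \eqref{3.9}. The matrix $\Psi_1(0)$ is real and, by \eqref{3.8}, unitary. Hence $R(0)=-I$.

Set $\Phi=\Psi_1Y^{-1}$, so that $R=-r\Phi^{-\top}X^{-1}\Phi^{-1}$. Since $\Gamma$ is real, we have both $\Phi^*\Phi=\Gamma$ and $\Phi^\top\ol\Phi=\Gamma$. Therefore, by \eqref{3.7},
\[
rR^*=-\theta\,(\Phi^*)^{-1}X^{-1}\ol\Phi^{\,-1}
=-\theta\,\Phi\Gamma^{-1}X^{-1}\Gamma^{-1}\Phi^\top
=-\Phi S\Phi^\top.
\]
This is \eqref{3.10}. It follows that
\[
I-RR^*=\Phi^{-\top}(I-X^{-1}S)\Phi^\top
=k^2\,\Phi^{-\top}X^{-1}K^{-1}\Phi^\top.
\]
As $X$ and $K$ are positive definite, the Hermitian matrix $I-RR^*$ has positive eigenvalues for $k\ne0$. Inverting it gives \eqref{3.11}.
\end{proof}

\begin{lemma}\label{l3.5}
Under the assumptions of Theorem \ref{t3.4},
\begin{equation}\label{3.12}
R(k)=\int_0^\infty\omega(t)e^{ikt}\,dt,\qquad \Im k>\max\{0,\kappa_1,\dots,\kappa_J\},
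\end{equation}
where $\omega\in C^\infty([0,\infty))$ is real symmetric and $\omega(t)=O(t^{m-1})$ as $t\downarrow0$. If $\omega$ is extended by zero to $t<0$, then for every $x>0$ and every nonzero row vector function $f\in L^2((-x,x))$,
\begin{equation}\label{3.13}
\|f\|^2+\int_{-x}^x\int_{-x}^x f(\sigma)\,\omega(s+\sigma)f(s)^*\,d\sigma\,ds>0.
\end{equation}
\end{lemma}

\begin{proof}
The nonconstant entries of $B$ are
\[
-1-\frac{2\kappa_j}{-ik-\kappa_j}
=-1-2\kappa_j\int_0^\infty e^{\kappa_jt}e^{ikt}\,dt,\qquad \Im k>\kappa_j.
\]
Thus \eqref{3.12} and the properties of $\omega$ follow from \eqref{3.9} by convolution.

The function $R$ is $O(|k|^{-2})$ at infinity in $\ol{\bbC_+}$. Its poles there are simple and lie at $i\kappa$, where $\kappa$ runs over the distinct $\kappa_j$. The principal parts are $C_\kappa/(-ik-\kappa)$, with
\[
C_\kappa=2\kappa\,r(i\kappa)\Psi_1(i\kappa)^{-\top}\Pi_\kappa\Psi_1(i\kappa)^{-1}\ge0.
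\]
Here $\Pi_\kappa$ is the projection onto the coordinates $j$ with $\kappa_j=\kappa$, and we used that $\Psi_1(i\kappa)$ is real. Inverting \eqref{3.12} and moving the contour to $\bbR$ gives
\[
\omega(t)=\frac1{2\pi}\int_\bbR R(k)e^{-ikt}\,dk+\sum_\kappa C_\kappa e^{\kappa t},\quad t\in\bbR.
\]
The sum contributes a nonnegative amount to \eqref{3.13}. With $\widehat f(k)=\int f(s)e^{-iks}ds$, the integral contributes the real number $(2\pi)^{-1}\int_\bbR\widehat f(k)R(k)\widehat f(-k)^*dk$. Its modulus is at most $(2\pi)^{-1}\int_\bbR\|R(k)\|\,|\widehat f(k)|^2dk<\|f\|^2$.
\end{proof}

\section{Entire Scattering Coefficients}\label{s4}

By Lemma \ref{l3.5}, Marchenko's equation will produce a potential supported in $[0,\infty)$. Compactness of its support comes from the following result.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h3.1} and let $L$ be sufficiently large. Then there are matrix functions $a,b$ with the following properties:\\
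$(i)$ $ka(k)$ and $kb(k)$ are entire of exponential type, and $a+b$ is regular at zero.\\
$(ii)$ $a(k)=I+O(1/|k|)$ and $b(-k)=O(|k|^{-2})$ as $k\to\infty$ in $\ol{\bbC_+}$.\\
$(iii)$ $\det a(k)=p(k)/k^n$.\\
$(iv)$ As meromorphic functions in $\bbC_+$,
\begin{equation}\label{4.1}
b(-k)+a(k)R(k)=0,\qquad a(-k)+b(k)R(k)=a(k)^{-\top}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Factorization.} By \eqref{3.11}, $(I-RR^*)^{-1}=\rho k^{-2}(I+Z_2)$, where
\[
Z_2=\Psi_1^{-\top}\big[\rho^{-1}Y(K-\rho X^{-1})Y_-\big]\Psi_1^\top.
\]
In particular, $Z_2$ is Hermitian and of real type. The bracket tends to zero in $\cS$ as $L\to\infty$, and $\|\Psi_1^{\pm1}-I\|_\cW\le1$. Hence $\|Z_2\|_\cW\to0$, and all derivatives of the density of $Z_2$ are integrable on $\bbR$. We fix $L$ so large that Lemma \ref{lA.2} applies, and write $I+Z_2=\Psi_2^*\Psi_2$. On $\bbR$,
\[
|\det\Psi_2|^2=\rho^{-n}\det(KX)=1.
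\]
The functions $(\det\Psi_2)^{\pm1}$ are bounded and analytic in $\bbC_+$ and tend to one at infinity. Thus $\det\Psi_2=1$.

\emph{Step 2: The eigenvalues.} Write $B=B_1\cdots B_J$, where $B_j$ is obtained from $I$ by replacing its $j$th diagonal entry by $-(k+i\kappa_j)/(k-i\kappa_j)$. Starting with $G_0=\Psi_2\Psi_1^{-\top}$, define
\[
\Theta_j=I-P_j+\frac{k-i\kappa_j}{k+i\kappa_j}P_j,\qquad
G_j=\Theta_jG_{j-1}B_j,
\]
where $P_j$ is the orthogonal projection onto the span of the $j$th column of $G_{j-1}(i\kappa_j)$. This choice cancels the pole of $B_j$, and $\det G_j=-\det G_{j-1}$. Inductively, $P_j$ is real of rank one, $G_j$ is of real type, and $G_j^{\pm1}$ are analytic in $\bbC_+$ and bounded and continuous in $\ol{\bbC_+}$. Put $\Theta=\Theta_J\cdots\Theta_1$ and
\begin{equation}\label{4.2}
G=G_J=\Theta\Psi_2\Psi_1^{-\top}B.
\end{equation}

Let $p_0$ be obtained from $p$ by replacing each zero $i\kappa_j$ by $-i\kappa_j$. It has no zeros in $\ol{\bbC_+}$, so it has an analytic $n$th root $h$ there with $h(k)/k=1+O(1/|k|)$. The function $h/k$ is of real type, and $|h|^2=\rho$ on $\bbR$. For $k\in\ol{\bbC_+}\setminus\{0\}$, define
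\begin{equation}\label{4.3}
a(k)=\frac hk\,\Theta\Psi_2,\qquad
b(-k)=-a(k)R(k)=\frac{hr}{k}\,G\Psi_1^{-1}.
\end{equation}
Here and below, functions written without an argument are evaluated at $k$. Properties $(ii)$ and $(iii)$ hold in $\ol{\bbC_+}$, as does the first identity in \eqref{4.1}. Since $\Theta$ is unitary on $\bbR$,
\begin{equation}\label{4.4}
a^*a=(I-RR^*)^{-1}\ \text{ on }\bbR\setminus\{0\}.
\end{equation}

\emph{Step 3: Continuation.} Let $k\ne0$ be real. By \eqref{4.2}, $Y_-\Psi_1^\top a^{-1}=(k/h)YG^{-1}$. We have $a(-k)=(a^*)^\top$ and $a^*=(I-RR^*)^{-1}a^{-1}$, so \eqref{3.11} gives
\begin{equation}\label{4.5}
k\,a(-k)=h^{-1}G^{-\top}YKY\Psi_1^{-1}.
\end{equation}
Next, $b(k)=-a(-k)R(k)^*$. By \eqref{3.10} and $KS=KX-k^2I$,
\begin{equation}\label{4.6}
k\,b(k)=h^{-1}G^{-\top}Y\,\frac{KX-k^2I}{r}\,Y^{-1}\Psi_1^\top.
\end{equation}
By \eqref{3.6}, the entire function $KX-k^2I$ vanishes at each real zero of $g$ to at least the same order as $g$. In view of \eqref{3.3}, the quotient in \eqref{4.6} is thus analytic in $\bbC_+$ and continuous in $\ol{\bbC_+}$. Consequently, the right-hand sides of \eqref{4.5} and \eqref{4.6} are analytic in $\bbC_+$, continuous in $\ol{\bbC_+}$, and $O(e^{C|k|})$ there. Together with \eqref{4.3} and Morera's theorem, this shows that $ka$ and $kb$ are entire of exponential type. Letting $k\to0$ in $kb(k)=-ka(-k)R(-k)$ and using $R(0)=-I$ shows that the residues of $a$ and $b$ at zero cancel. This proves $(i)$.

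Finally, for real $k\ne0$, the complex conjugate of \eqref{4.4} gives
\[
a(-k)+b(k)R(k)=\ol a\,(I-R^*R)=a^{-\top}.
\]
This identity extends to $\bbC_+$ by uniqueness of analytic continuation.
\end{proof}

\begin{remark}
The function $\Gamma$ in \eqref{3.7} involves a matrix square root and need not have any useful continuation. What matters is that $R$ and $R^*$ are both expressed through the same outer factor $\Psi_1$ and meromorphic data. A related device, conjugation by a spectral factor followed by reflection, is used to construct Hermitian determinantal representations of polynomials in \cite{GKVW}. \hfill$\diamond$
\end{remark}

\section{The Characterization of Finite Resonance Sets}\label{s5}

By Theorem \ref{t2.5}, the number of resonances is finite if and only if $D_V$ is rational. We can now determine all such determinants.

\begin{theorem}\label{tmain}
Let $N\in\bbN$, and let $p$ be a monic polynomial of degree $n\ge1$ with $p(0)\ne0$. Then the following are equivalent:\\
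$(i)$ There is a Hermitian, compactly supported $V\in L^1(\bbR;\bbC^{N\times N})$ such that $D_V$ and $p$ have the same zeros, counted with multiplicity.\\
$(ii)$ The polynomial $p$ is admissible and $n\le N$.\\
$(iii)$ There is a real symmetric, bounded, compactly supported $N\times N$ potential $V$ such that
\begin{equation}
D_V(k)=p(k)/k^n.
\end{equation}
In $(iii)$ one can choose $V$ to vanish on $(-\infty,0)$, to be $C^\infty$ on $[0,\infty)$, and to belong to $W^{m(p)-2,\infty}(\bbR)$. No potential as in $(i)$ belongs to $W^{m(p)-1,1}(\bbR)$.
\end{theorem}

\begin{proof}
Clearly $(iii)$ implies $(i)$. Theorem \ref{t2.5} shows that $(i)$ implies $(ii)$, and it also gives the last assertion.

Assume $(ii)$. Adding channels with zero potential does not change $D_V$, so we may take $N=n$. Fix $L$ as in Theorem \ref{t4.1}, and apply Lemma \ref{lA.3} to the function $\omega$ of Lemma \ref{l3.5}. This gives a real symmetric potential $V$ that vanishes on $(-\infty,0)$, is smooth on $[0,\infty)$, and is $O(x^{m-2})$ as $x\downarrow0$. In particular, $V\in W^{m-2,\infty}_{\rm loc}(\bbR)$. Its solution $\varphi$ is given by \eqref{A.2}. It remains to prove that $V$ has compact support and the required determinant.

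Let $a,b$ be the functions of Theorem \ref{t4.1}, and choose $\ell>0$ such that $ka$ and $kb$ have exponential type at most $2\ell$. For $x\ge\ell$, put
\[
\wti\varphi(x,k)=a(k)e^{-ikx}+b(k)e^{ikx}.
\]
By Theorem \ref{t4.1}\,$(i)$ and $(ii)$, the function $\wti\varphi(x,k)-e^{-ikx}I$ is entire in $k$ and square integrable on $\bbR$. For $|k|\ge1$, the function $a$ is bounded in $\bbC_+$ and $b$ is bounded in $\bbC_-$. In the opposite half-planes they are $O(e^{2\ell|\Im k|})$, by the Phragm\'en--Lindel\"of principle. Thus $\wti\varphi(x,\cdot)$ has type at most $x$, and the Paley--Wiener theorem gives
\[
\wti\varphi(x,k)=e^{-ikx}I+\int_{-x}^x\wti A(s)e^{-iks}\,ds,
\qquad \wti A\in L^2((-x,x)).
\]

By \eqref{4.1}, $\wti\varphi(x,-k)+\wti\varphi(x,k)R(k)=e^{ikx}a(k)^{-\top}$. Extend $\wti A$ by zero and insert \eqref{3.12}. For large $\Im k$ this identity becomes
\begin{equation}
\int_\bbR e^{iks}\Big[\wti A(s)+\omega(x+s)+\int_{-x}^x\wti A(\sigma)\omega(s+\sigma)\,d\sigma\Big]ds
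=e^{ikx}\big(a(k)^{-\top}-I\big).
\end{equation}
The function $a^{-\top}-I$ is analytic and $O(1/|k|)$ in a half-plane $\Im k\ge c$, so it belongs to the Hardy space $H^2$ of that half-plane. Hence the bracket vanishes for a.e.\ $s<x$. In other words, $\wti A$ solves Marchenko's equation \eqref{A.1}.

By uniqueness, $\varphi(x,k)=\wti\varphi(x,k)$ for all $x\ge\ell$. Since $\wti\varphi$ solves the free equation, $V(x)\varphi(x,k)=0$ for $x>\ell$. As $e^{ikx}\varphi(x,k)\to I$ for $k\to+\infty$, we conclude that $V(x)=0$ for $x>\ell$. Comparison with \eqref{2.2} shows that $a,b$ are the scattering coefficients of $V$. Lemma \ref{lJP} and Theorem \ref{t4.1}\,$(iii)$ now give $D_V=p/k^n$.
\end{proof}

The amount of smoothness that forces infinitely many resonances thus grows with the number of channels.

\begin{corollary}\label{c5.2}
$(i)$ Every nonzero Hermitian, compactly supported $N\times N$ potential in $W^{N-1,1}(\bbR)$ has resonances of positive linear density.\\
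$(ii)$ For every $N\ge2$ there is a real symmetric, compactly supported $N\times N$ potential in $W^{N-2,\infty}(\bbR)$ such that $H\ge0$ and the only resonances are the $N$ simple resonances
\begin{equation}
\lambda_j=e^{-i\pi(2j-1)/(2N)},\quad 1\le j\le N.
\end{equation}
\end{corollary}

\begin{proof}
Part $(i)$ follows from Theorem \ref{t2.5}, since $m\le n\le N$. The numbers in $(ii)$, which are the poles of the Butterworth filter, give $q=k^{2N}+1$. Hence $g=1$, the polynomial $p$ is admissible, and $m=N$.
\end{proof}

\begin{corollary}\label{c5.3}
A nonzero Hermitian, integrable, compactly supported $2\times2$ potential has finitely many resonances if and only if, for some $\tau>0$,
\begin{equation}\label{5.4}
D_V(k)=1+\frac{2i\tau}{k}-\frac{2\tau^2}{k^2}.
\end{equation}
In that case $H\ge0$, and the resonances are $\tau(\pm1-i)$. Every $\tau>0$ occurs for a real symmetric bounded potential.
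\end{corollary}

\begin{proof}
An admissible polynomial has degree at least two. If the degree is two, Definition \ref{d2.4}\,$(iv)$ excludes two purely imaginary zeros. The zeros are then $\lambda,-\ol\lambda\in\bbC_-$ with $\Re(\lambda^2)=0$, that is, $\tau(\pm1-i)$. Conversely, these zeros give $g=4\tau^4$.
\end{proof}

\begin{corollary}
Let $\Lambda$ be a finite list of points in $\bbC_-\cup i(0,\infty)$ that is invariant, with multiplicities, under $\lambda\mapsto-\ol\lambda$. Then there is a real symmetric, bounded, compactly supported matrix potential for which the zeros of $D_V$ consist of $\Lambda$ and exactly two further resonances.
\end{corollary}

\begin{proof}
Let $\nu$ be the length of the list and $\sigma=\sum_{\lambda\in\Lambda}\lambda^2\in\bbR$. The polynomial $q_1=\prod_{\lambda\in\Lambda}(k^2-\lambda^2)$ is positive on $\bbR$. For large $t>0$, adjoin to $\Lambda$ the two zeros of $k^4+\sigma k^2+t$ in $\bbC_-$. For the enlarged list,
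\[
g=tq_1+\big[(k^4+\sigma k^2)q_1-k^{2\nu+4}\big].
\]
The bracket has degree at most $2\nu$. Hence $m=2$ and $g>0$ on $\bbR$ for large $t$, and Theorem \ref{tmain} applies.
\end{proof}

\section{An Application to the Wave Equation}\label{s6}

Resonance expansions of waves are usually asymptotic as $t\to\infty$. For the potentials above they terminate and have no remainder.

\begin{theorem}
Let $V$ be as in Theorem \ref{tmain}\,$(iii)$ with $N=n$, and let $\Omega\subset\bbR$ be a bounded interval. Then there is $T>0$ with the following property. If $w_{tt}+Hw=0$, and the data $w(0)\in H^1$ and $w_t(0)\in L^2$ are supported in $\Omega$, then
\begin{equation}
p(i\partial_t)w(t,x)=0,\qquad t>T,\ x\in\Omega.
\end{equation}
In particular, for the determinant \eqref{5.4} there are functions $w_1,w_2$ such that
\begin{equation}
w(t,x)=e^{-\tau t}\big[w_1(x)\cos(\tau t)+w_2(x)\sin(\tau t)\big],\qquad t>T,\ x\in\Omega.
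\end{equation}
\end{theorem}

\begin{proof}
Let $f(\cdot,k)$ be the matrix solution that equals $e^{ikx}I$ to the right of the support of $V$. Then $f^\top\varphi'-(f')^\top\varphi=-2ika$, and the integral kernel of $(H-k^2)^{-1}$ is
\[
\tfrac i2\,\varphi(x,k)\,(ka(k))^{-1}f(x',k)^\top,\quad x\le x',
\]
extended symmetrically to $x>x'$. Since $\det(ka)=p$, the product of this kernel with $p(k)$ is entire of exponential type at most some $T$, uniformly for $x,x'\in\Omega$. For $\psi\in L^2(\Omega;\bbC^n)$ and large $\Im k$,
\[
\int_0^\infty(\psi,w(t))\,e^{ikt}\,dt=\big(\psi,(H-k^2)^{-1}[w_t(0)-ikw(0)]\big),
\]
with the scalar product linear in the second factor. After multiplication by $p(k)$, this function is entire of type at most $T$ and polynomially bounded on a horizontal line. By the Paley--Wiener--Schwartz theorem, $p(i\partial_t)(\psi,w(t))=0$ for $t>T$.
\end{proof}

\appendix
\section{Approximation, Factorization, and Marchenko's Equation}\label{sA}

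The three results below are versions of classical facts. For the factorization see \cite{GK}, and for Marchenko's method see \cite{AM}, \cite{DT}. We prove them in the form used above.

\begin{lemma}\label{lA.1}
Let $g\ne0$ be a real even polynomial and $c$ a real even symbol. Then there are even entire functions $c_L$, $L\ge1$, of exponential type, real on $\bbR$, such that $(c_L-c)/g\to0$ in $\cS$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Choose a real even polynomial $\pi$ that interpolates $c$, with multiplicities, at the real zeros of $g$. Then $d=(c-\pi)/g$ is a real even symbol. Its Fourier transform $\widehat d$ therefore agrees with a Schwartz function on $|t|\ge1$. Let $\chi\in C_0^\infty(\bbR)$ be real and even, with $\chi=1$ on $[-1,1]$, and define $d_L$ by $\widehat{d_L}(t)=\chi(t/L)\widehat d(t)$. Then $d_L$ is entire of exponential type and $d_L-d\to0$ in $\cS$. Take $c_L=\pi+gd_L$.
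\end{proof}

\begin{lemma}\label{lA.2}
Let $Z\in\cW$ be Hermitian on $\bbR$ with $\|Z\|_\cW\le1/3$, and suppose that its density belongs to $W^{j,1}(\bbR)$ for all $j$. Then $I+Z=\Psi^*\Psi$ on $\bbR$, where $\Psi^{-1}\in I+\cA$, $\Psi\in I+\cW_+$, and $\|\Psi^{\pm1}-I\|_\cW\le1$. In particular, $\Psi^{\pm1}=I+O(1/|k|)$ in $\ol{\bbC_+}$.
\end{lemma}

\begin{proof}
By the contraction principle, $F=-P_+(Z+ZF)$ has a solution $F\in\cW_+$ with $\|F\|_\cW\le1/2$. The densities satisfy $f=-z-z*f$ on $(0,\infty)$, so $F\in\cA$. The function $(I+F)^*(I+Z)(I+F)$ belongs to $I+\cW_-$. Being Hermitian, it also belongs to $I+\cW_+$, and hence equals $I$. Take $\Psi=(I+F)^{-1}$.
\end{proof}

\begin{lemma}\label{lA.3}
Let $m\ge2$. Let $\omega$ be a real symmetric matrix function that vanishes on $(-\infty,0)$, is smooth on $[0,\infty)$, is $O(t^{m-1})$ at zero, and satisfies \eqref{3.13}. Then for each $x>0$ the equation
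\begin{equation}\label{A.1}
A(x,s)+\omega(x+s)+\int_{-x}^xA(x,\sigma)\omega(s+\sigma)\,d\sigma=0,\quad |s|\le x,
\end{equation}
has a unique solution $A(x,\cdot)\in L^2((-x,x))$. Put $V(x)=2\frac{d}{dx}A(x,x)$ for $x>0$ and $V(x)=0$ for $x<0$. Then $V$ is real symmetric, smooth on $[0,\infty)$, and $O(x^{m-2})$ as $x\downarrow0$. The solution of $-\varphi''+V\varphi=k^2\varphi$ that equals $e^{-ikx}I$ for $x\le0$ is
\begin{equation}\label{A.2}
\varphi(x,k)=e^{-ikx}I+\int_{-x}^xA(x,s)e^{-iks}\,ds,\quad x>0.
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from \eqref{3.13} and the Fredholm alternative, and $A$ is real. The integral in \eqref{A.1} effectively starts at $\sigma=-s$. Thus $\alpha(x,y)=A(x,xy)$ satisfies
\[
\alpha(x,y)+\omega(x(1+y))+x\int_{-y}^1\alpha(x,y')\,\omega(x(y+y'))\,dy'=0,\quad |y|\le1.
\]
For every $j$, the integral operator here is compact on $C^j([-1,1])$ and depends smoothly on $x\ge0$, and the identity plus this operator is invertible. Hence $\alpha$ is smooth on $[0,\infty)\times[-1,1]$ and is $O(x^{m-1})$ in each $C^j$. It follows that $A$ is smooth for $x>0$, $|s|\le x$, with bounded first derivatives near the origin, and that $A(x,-x)=0$. Moreover, $A(x,x)=\alpha(x,1)$, which gives the stated regularity of $V$.

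Multiply \eqref{A.1} on the right by $A(x,s)^\top$ and integrate in $s$. This shows that $\int\omega(x+s)A(x,s)^\top ds$ is symmetric. Equation \eqref{A.1} at $s=x$ then shows that $A(x,x)$, and hence $V$, is symmetric.

Next, apply $\partial_x^2-\partial_s^2$ to \eqref{A.1}, written with lower limit $-s$, and integrate by parts twice using $\omega(0)=0$. The function $U=A_{xx}-A_{ss}$ is found to satisfy
\[
U(x,s)+V(x)\omega(x+s)+\int_{-s}^xU(x,\sigma)\omega(s+\sigma)\,d\sigma=0.
\]
By uniqueness, $U=VA$. Differentiating \eqref{A.2} and integrating by parts now gives
\[
\varphi''+k^2\varphi=V(x)e^{-ikx}+\Big[\frac d{dx}A(x,-x)\Big]e^{ikx}
+\int_{-x}^xU(x,s)e^{-iks}\,ds=V\varphi.
\]
Finally, $\varphi(0+,k)=I$ and $\varphi'(0+,k)=-ikI$.
\end{proof}

\end{document}
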